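\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\title{The exact entanglement length of the $XY$ spin chain\\ in a random magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the long-distance decay of the ground-state concurrence of the isotropic $XY$ chain in a random magnetic field with unbounded support. We prove that a random field of any strength generates almost perfect Bell pairs at every distance $r$ and in every uniform field $h$. The probability of such a pair, the average concurrence and the average spin correlation all equal $\ee^{-r/\xi+o(r)}$ with the same $\xi$. We identify $1/\xi$ as the decay rate of the average inverse norm of the transfer matrix at the Fermi energy. For $|h|<1$ and a small width $a$ of the random field, $\xi$ diverges as $a^{-2}$ if the variance is finite and as $a^{-\alpha}$ if the tail index is $\alpha<2$.
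\end{abstract}

\noindent\textbf{Keywords:} concurrence, entanglement length, random field, $XY$ model, Anderson localization, generalized Lyapunov exponent

\section{Introduction}

The subject of this paper is the entanglement between two distant spins in the ground state of the spin-1/2 isotropic $XY$ chain in a random magnetic field. In the pure chain, the concurrence~\cite{wootters} vanishes beyond a finite distance~\cite{amico,canosa}, even where the spin correlation decays only algebraically. A random field makes the correlation decay exponentially, and one may expect it to shorten the range of the entanglement as well. We show that it makes the range infinite, and we find the exact decay rate.

Fujinaga and Hatano~\cite{FH} computed the average concurrence $C(r)$ numerically for distances $r\le5$. They observed that the random field generates the concurrence for a uniform field $h>1$, and generates $C(2)$ for $h<1/2$. They also observed that the maximum of $C(2)$ moves differently for distributions with finite and infinite variance. They left the reasons open. Hide~\cite{hide} constructed the concurrence for $r=1,2$ from correlation functions averaged to first order in the variance, and found no ground-state entanglement for $h>1$ at that order. Sadhukhan \textit{et al.}~\cite{sadhukhan} and Bera and Lakshminarayan~\cite{bera} studied the dependence on the distance numerically in related random chains.

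The rigorous results that we know of are upper bounds. Klein and Perez~\cite{KP} and Hamza \textit{et al.}~\cite{HSS} proved exponential decay of the ground-state correlations. Sims and Warzel~\cite{SW} treated time-dependent correlations in eigenstates and thermal states. After averaging, their bounds retain one quarter (for determinants) or one third (for Pfaffians) of a one-particle decay rate, which is taken as an input. Macera~\cite{macera} showed that the averaged one-particle decay rate of the Anderson model need not equal the Lyapunov exponent. To our knowledge, the exact rate has been obtained neither for the concurrence nor for the spin correlation.

We prove the following for a class of distributions containing all those of ref.~\cite{FH}:
\begin{itemize}
\item[(1)] For every $h$, every width of the random field and every $r$, the concurrence is arbitrarily close to one with positive probability. In particular, $C(r)>0$.
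\item[(2)] This probability, the average concurrence and the average spin correlation have the same exponential decay rate $\kappa=1/\xi$, given by eq.~\eqref{kappa} below.
\item[(3)] In almost every sample, the longest near-Bell pair among $N$ consecutive spins has the length $(\xi+o(1))\ln N$.
\item[(4)] As the randomness is turned off, $\xi$ tends to $1/\operatorname{arcosh}|h|$ for $|h|>1$. It diverges for $|h|<1$, with an exponent that changes exactly where the variance becomes infinite.
\end{itemize}

Section~\ref{sec:model} defines the model and derives the inequalities that we need. We state the main theorem in \S\ref{sec:main}, prove it in \S\S\ref{sec:upper}--\ref{sec:lower}, and treat the weak random field in \S\ref{sec:weak}. Section~\ref{sec:summary} discusses the results and their limits.

\section{The model and the entanglement}\label{sec:model}

\subsection{Fermion representation of the model Hamiltonian}

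We consider
\begin{equation}
H=-\frac14\sum_j(\sigma^x_j\sigma^x_{j+1}+\sigma^y_j\sigma^y_{j+1})-\frac12\sum_j(h+a\omega_j)\sigma^z_j ,
\end{equation}
where $a>0$ and the $\omega_j$ are independent with a common density $p$. We assume throughout that
\begin{equation}\label{assume}
p\text{ is continuous and }\ 0<p(x)\le K(1+|x|)^{-1-\alpha}\ \text{ for some }\alpha>0 .
\end{equation}
The letter $K$ denotes constants that may change from line to line, and $\E$ is the random average. The distributions of ref.~\cite{FH} are
\begin{equation}\label{qgauss}
p(x)\propto[1+(q-1)x^2]^{-1/(q-1)} .
\end{equation}
They satisfy eq.~\eqref{assume} with $\alpha=(3-q)/(q-1)$ for $1<q<3$, and with any $\alpha$ in the Gaussian case $q=1$.

Let us regard a down spin as a particle. Up to a constant, the Jordan--Wigner transformation~\cite{LSM} gives $H=\frac12\sum_{x,y}d_x^\dagger A_{xy}d_y$ with
\begin{equation}
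(A\phi)(x)=V_x\phi(x)-\phi(x-1)-\phi(x+1),\qquad V_x=2(h+a\omega_x).
\end{equation}
We write $f$ for the density of $V_x$ and put $f_*=\min_{|v|\le10}f(v)>0$.

On a finite open chain, $A$ is almost surely invertible. The ground state is then unique and fills the range of the Fermi projection $P=1(A<0)$. On the infinite chain, zero is almost surely not an eigenvalue of $A$~\cite{PF}. By strong resolvent convergence, the entries of $P$ therefore converge in the thermodynamic limit, and so do all local expectation values. Our theorems refer to this limit. We derive the estimates on finite open chains, uniformly in their length.

The ring used in ref.~\cite{FH} has the same limit. Its ground state fills the negative levels of the periodic or antiperiodic matrix $A$, up to one orbital required by the parity, and the average weight of that orbital on a site vanishes in the limit.

\subsection{Correlation functions and the concurrence}

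For $i<j$, put $X_{ij}=\langle\sigma^x_i\sigma^x_j\rangle$, and let $\hat P$ be the $2\times2$ restriction of $P$ to the sites $i$ and $j$. By Wick's theorem, both spins are down with probability $\det\hat P$ and both are up with probability $\det(1-\hat P)$. Since the magnetization is conserved, the concurrence is~\cite{OW}
\begin{equation}\label{conc}
C_{ij}=\max\Bigl\{0,\ |X_{ij}|-2\sqrt{\det\hat P\,\det(1-\hat P)}\Bigr\}.
\end{equation}
The average concurrence is $C(r)=\E\,C_{0r}$. In terms of the symmetric orthogonal matrix $G=1-2P$, we also have~\cite{LSM}
\begin{equation}\label{det}
|X_{ij}|=\bigl|\det(G_{xy})_{i\le x\le j-1,\ i+1\le y\le j}\bigr| .
\end{equation}

The first lemma removes the determinant from the problem. Its upper bound is in the spirit of ref.~\cite{SW}. It is linear in $P$, so that it can be averaged without loss in the decay rate.

\begin{lemma}\label{lem:sandwich}
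Let $1_{\le i}$ and $1_{\ge j}$ project onto the sites $x\le i$ and $x\ge j$. Then
\[
2|P_{ij}|\le X_{ij}\le2\|1_{\le i}P1_{\ge j}\| .
\]
\end{lemma}

\begin{proof}
The off-diagonal elements of $H$ in the $\sigma^z$ basis are non-positive. The amplitudes of the ground state can hence be chosen non-negative. Then $X_{ij}=2\langle\sigma^-_i\sigma^+_j\rangle$ is a sum of non-negative terms, and $2P_{ij}=2\langle d_i^\dagger d_j\rangle$ is the same sum with signs inserted. This gives the lower bound.

For the upper bound, consider vectors $u$ supported on $x\le j$ such that $Gu$ vanishes on $x\le j-1$. There is one more unknown than there are equations, so that a unit vector $u$ of this kind exists. The unit vector $w=Gu$ is supported on $x\ge j$, and $u=Gw$. Write $u=u'+u''$ with $u'=1_{\le i}u$. Then
\[
\|u'\|\le\|1_{\le i}G1_{\ge j}\|=2\|1_{\le i}P1_{\ge j}\| .
\]
It suffices to show $X_{ij}\le\|u'\|$, which is trivial if $u''=0$.

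On the interval $I=[i,j-1]$ we have $w=0$ and $Gu''=-Gu'$. Therefore
\[
\|1_IGu''\|^2\le\|Gu'\|^2-\langle w,Gu'\rangle^2=\|u'\|^2-\|u'\|^4=\|u'\|^2\|u''\|^2 .
\]
As $u''$ is supported on $[i+1,j]$, the matrix in eq.~\eqref{det} has a singular value at most $\|u'\|$. Its other singular values are at most one.
\end{proof}

The second lemma says that two sites in resonance at the Fermi energy form a Bell pair. It needs no spectral gap. We write $e_x$ for the unit vector at the site $x$.

\begin{lemma}\label{lem:bell}
Suppose that a real $\tau\ne0$ and vectors $\phi_0,\phi_r$ satisfy
\begin{equation}\label{quasi}
\|\phi_0-e_0\|,\ \|\phi_r-e_r\|\le\varepsilon,\qquad
\|A\phi_0+\tau e_r\|,\ \|A\phi_r+\tau e_0\|\le\varepsilon|\tau| .
\end{equation}
Then $2|P_{0r}|\ge1-36\varepsilon^2$ and $C_{0r}\ge1-72\varepsilon^2$.
\end{lemma}

\begin{proof}
Put $e_\pm=(e_0\pm e_r)/\sqrt2$ and $\phi_\pm=(\phi_0\pm\phi_r)/\sqrt2$. Then $\|\phi_\pm-e_\pm\|\le\sqrt2\varepsilon$ and $\|(A\pm\tau)\phi_\pm\|\le2\sqrt2\varepsilon|\tau|$. Let $\tau>0$; in the other case we exchange $+$ and $-$.

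We have $A+\tau\ge\tau$ on the range of $1-P$. Hence $\|(1-P)\phi_+\|\le2\sqrt2\varepsilon$ and $\langle e_+,(1-P)e_+\rangle\le18\varepsilon^2$. In the same way, $\langle e_-,Pe_-\rangle\le18\varepsilon^2$. It follows that
\[
2P_{0r}=\langle e_+,Pe_+\rangle-\langle e_-,Pe_-\rangle\ge1-36\varepsilon^2 .
\]
Evaluated in the basis $e_\pm$, both determinants in eq.~\eqref{conc} are at most $18\varepsilon^2$. The lower bound of Lemma~\ref{lem:sandwich} completes the proof.
\end{proof}

\subsection{The transfer matrix}

Let $D_{[i,j]}$ be the determinant of $A$ restricted to $[i,j]$, with $D_{[i,i-1]}=1$ and $D_{[i,i-2]}=0$. The transfer matrix at the Fermi energy is
\begin{equation}\label{transfer}
M_{[i,j]}=t(V_j)\cdots t(V_i)=\begin{pmatrix}D_{[i,j]}&-D_{[i+1,j]}\\ D_{[i,j-1]}&-D_{[i+1,j-1]}\end{pmatrix},\qquad
t(V)=\begin{pmatrix}V&-1\\1&0\end{pmatrix}.
\end{equation}
Its determinant is one, and its norm is unchanged if the order of the fields is reversed. We also note that $\|t(V)\|\le|V|+1$.

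Write $M_n=M_{[1,n]}$ and $m_n=\E\|M_n\|^{-1}$. Since $m_{n+n'}\ge m_nm_{n'}$, Fekete's lemma shows that
\begin{equation}\label{kappa}
\kappa=-\lim_{n\to\infty}\frac1n\ln\E\|M_n\|^{-1}
\end{equation}
exists and that $m_1^n\le m_n\le\ee^{-\kappa n}$. The number $-\kappa$ is known as the generalized Lyapunov exponent of order $-1$.

We will use a standard decoupling inequality~\cite{AM}. For $0<s<1$ and real $x$,
\begin{equation}\label{dec}
\E|V-x|^{-s}\le K_s(1+|x|)^{-s}.
\end{equation}
For $|x|\le1$ this follows from the boundedness of $f$. For $|x|>1$, we split the integral at $|V-x|=|x|/2$ and use $f\le K/|x|$ in the inner part.

Now $D_{[1,n]}=(V_n,-1)\,M_{[2,n-1]}\,(V_1,1)^{\mathrm T}$. We apply eq.~\eqref{dec} to $V_n$, keep only the longer row of $M_{[2,n-1]}$, and apply it again to $V_1$. The result is
\begin{equation}\label{dec2}
\E_{V_1,V_n}|D_{[1,n]}|^{-s}\le K_s\|M_{[2,n-1]}\|^{-s}.
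\end{equation}

Another expression for $\kappa$ is useful. For a real $2\times2$ matrix $g$ of determinant one, put
\[
\Xi(g)=\frac1\pi\int_0^\pi|g\,\mathbf n_\theta|^{-1}d\theta,\qquad \mathbf n_\theta=(\cos\theta,\sin\theta)^{\mathrm T}.
\]
By the singular-value decomposition, $|g\,\mathbf n_\theta|$ is at least $\|g\|^{-1}$ and at least $\|g\||\cos(\theta-\theta_0)|$ for some $\theta_0$. It is hence at least $\|g\|^s|\cos(\theta-\theta_0)|^{(1+s)/2}$. This gives $\|g\|^{-1}\le\Xi(g)\le K_s\|g\|^{-s}$ for every $s<1$. By Jensen's inequality, for any fixed invertible $Q$,
\begin{equation}\label{Xi}
\kappa=-\lim_{n\to\infty}\frac1n\ln\E\,\Xi(QM_nQ^{-1}).
\end{equation}

The next lemma shows that $\kappa>0$. Its proof is a version of the argument of Kunz and Souillard~\cite{KS}.

\begin{lemma}\label{lem:pos}
Let $\Delta=1-\sup_{|y|\ge\pi/32}|\E\,\ee^{\mathrm iyV}|^2$. Then $\kappa\ge\frac14\ln(1+\Delta/2)>0$.
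\end{lemma}

\begin{proof}
We have $\Delta>0$ because $V$ has a density. Identify an even function $\Phi$ on $\mathbb R^2$, homogeneous of degree $-1$, with $\phi(x)=\Phi(x,1)$. The map $\Phi\mapsto\E\,\Phi\circ t(V)$ becomes $UY$, where
\[
(U\phi)(x)=|x|^{-1}\phi(-1/x),\qquad (Y\phi)(x)=\E\,\phi(x+V).
\]
On $L^2(\mathbb R)$, $U$ is a unitary involution and $Y$ is a contraction. With $\varphi(x)=(1+x^2)^{-1/2}$, the substitution $x=\cot\theta$ gives $\E\,\Xi(M_n)=\pi^{-1}\langle\varphi,(UY)^n\varphi\rangle$. It thus suffices to prove $\|YUY\|^2\le(1+\Delta/2)^{-1}$.

Let $\Pi$ project onto the Fourier modes $|y|\le\pi/32$, and let $\chi$ be the indicator of $[-1,1]$. Functions in the range of $\Pi$ obey $|\phi(x)|^2\le\|\phi\|^2/32$, so that $\|\chi\Pi\|\le1/4$. From $U=U\chi+\chi U$ we get $\|\Pi U\Pi\|\le1/2$, and hence $\|\Pi+U\Pi U\|\le3/2$. With $\Pi^\perp=1-\Pi$, this means
\[
\|\Pi^\perp\psi\|^2+\|\Pi^\perp U\psi\|^2\ge\tfrac12\|\psi\|^2\quad\text{for all }\psi .
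\]
Next, $Y$ commutes with $\Pi$ and satisfies $\|Y\phi\|^2\le\|\phi\|^2-\Delta\|\Pi^\perp\phi\|^2$. For $\|\phi\|=1$ and $\psi=Y\phi$, we use this twice and obtain
\[
\|YU\psi\|^2\le1-\Delta\bigl(\|\Pi^\perp\psi\|^2+\|\Pi^\perp U\psi\|^2\bigr)\le1-\tfrac\Delta2\|YU\psi\|^2 .\qedhere
\]
\end{proof}

\section{Analytical results}

\subsection{$XY$ spin chain in a random magnetic field of arbitrary strength}\label{sec:main}

\begin{theorem}\label{thm:main}
Assume eq.~\eqref{assume}. Let $h\in\mathbb R$, $a>0$ and $0<c<1$. Then $\Pr(C_{0r}\ge c)>0$ for every $r\ge1$. As $r\to\infty$, each of the quantities
\[
\Pr(C_{0r}\ge c),\qquad C(r),\qquad \E\langle\sigma^x_0\sigma^x_r\rangle,\qquad \E|P_{0r}|
\]
equals $\ee^{-\kappa r+o(r)}$, where $\kappa\in(0,\infty)$ is given by eq.~\eqref{kappa}.
\end{theorem}

We call $\xi=1/\kappa$ the entanglement length. The entanglement of formation is a strictly increasing function of $C_{0r}$ and does not exceed it, so that its average has the same decay length. The length $\xi$ can also be read off from a single sample.

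\begin{corollary}\label{cor}
In the infinite chain, let $r_N$ be the largest $j-i$ such that $1\le i<j\le N$ and $C_{ij}\ge c$. Then $r_N/\ln N\to\xi$ almost surely, for every $0<c<1$.
\end{corollary}

\subsection{The upper bound}\label{sec:upper}

We follow the fractional-moment approach of Aizenman and Graf~\cite{AG} and keep track of the exponent. Fix $0<s<1$. For $\eta>0$, let $R=(A-\mathrm i\eta)^{-1}$. For $x<y$, let $R'$ be the same resolvent for the sites to the left of $y$. Cramer's rule gives
\begin{equation}\label{factor}
R_{xy}=\frac{R'_{xx}R_{yy}}{\det(A_{[x+1,y-1]}-\mathrm i\eta)} .
\end{equation}
The modulus of the denominator is at least $|D_{[x+1,y-1]}|$, because the eigenvalues are real. This is why the transfer matrix at the Fermi energy controls all $\eta$.

Only $R_{yy}$ depends on $V_y$ in eq.~\eqref{factor}. It has the form $1/(V_y-\zeta)$, where $\zeta$ is independent of $V_y$ and $|\operatorname{Im}\zeta|\ge\eta$. The average of $|R_{yy}|^s$ over $V_y$ is hence at most $K_s\min(1,\eta^{-s})$. We then average $|R'_{xx}|^s$ over $V_x$ in the same way. Equation~\eqref{dec2} and $\E\|M_n\|^{-s}\le m_n^s\le\ee^{-s\kappa n}$ yield
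\[
\E|R_{xy}|^s\le K_s\min(1,\eta^{-2s})\,\ee^{-s\kappa(y-x)} .
\]
(For $y-x\le2$, eq.~\eqref{dec} suffices in place of eq.~\eqref{dec2}.)

Finally, $G=\operatorname{sgn}A=\frac2\pi\int_0^\infty\operatorname{Re}R\,d\eta$ and $|R_{xy}|\le\eta^{s-1}|R_{xy}|^s$. The integral over $\eta$ converges at both ends, so that
\begin{equation}\label{upperP}
\E|P_{xy}|\le K_s\ee^{-s\kappa(y-x)} .
\end{equation}
Equation~\eqref{conc} and Lemmas~\ref{lem:sandwich} and \ref{lem:pos} now give
\begin{equation}\label{upperC}
c\Pr(C_{0r}\ge c)\le C(r)\le\E X_{0r}\le2\sum_{x\le0}\sum_{y\ge r}\E|P_{xy}|\le K_s\ee^{-s\kappa r}.
\end{equation}
As $s<1$ is arbitrary, all the upper bounds of Theorem~\ref{thm:main} follow.

\subsection{Transparent segments}

We next show that $\kappa$ also governs the probability that a long segment is almost transparent at the Fermi energy. Step~1 below is a crude, elementary substitute for a local limit theorem for random matrix products~\cite{bougerol}.

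\begin{lemma}\label{lem:transparent}
There is $c_0\in(0,1]$, depending only on $f$, with the following property. For every $\delta>0$ and all large $n$, an interval $I$ of $n$ sites satisfies
\begin{equation}\label{transparent}
\|M_{I'}\|\le\ee^{\delta n}\ \text{ for all intervals }I'\subset I,\qquad |D_I|\ge c_0\|M_I\|
\end{equation}
with probability at least $\ee^{-(\kappa+\delta)n}$.
\end{lemma}

\begin{proof}
\textit{Step 1: a block with a bounded transfer matrix.} We claim that
\begin{equation}\label{return}
\Pr(\|M_{2n+3}\|\le400)\ge\frac{m_n^2}{Kn}.
\end{equation}
The idea is to let the second half of the block undo the growth in the first half.

Let $W=t(V_3)t(V_2)t(V_1)$. For unit vectors $u,v\in\mathbb R^2$,
\[
v^{\mathrm T}Wu=V_2(V_1u_1-u_2)(V_3v_1+v_2)+v^{\mathrm T}t(V_3)t(0)t(V_1)u .
\]
Restrict each of $V_1$ and $V_3$ to $[1,2]$ or $[-2,-1]$, choosing the signs so that both brackets have modulus in $[1,3]$. The last term then has modulus at most 9, and the right-hand side vanishes at some $V_2\in[-9,9]$. Hence, for $0<\vartheta\le1$,
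\begin{equation}\label{align}
\Pr\bigl(|v^{\mathrm T}Wu|\le\vartheta,\ \|W\|\le99\bigr)\ge\tfrac29f_*^3\vartheta .
\end{equation}

Now write $M_{2n+3}=M'WM$, where $M$ and $M'$ are independent copies of $M_n$ and $W$ comes from the three middle sites. Let $\rho_l=\Pr(2^l\le\|M_n\|<2^{l+1})$ for $l\ge0$, and suppose that both $\|M\|$ and $\|M'\|$ lie in $[2^l,2^{l+1})$. Let $u$ be the leading left singular vector of $M$, and $v$ the leading right singular vector of $M'$. The smaller singular values are $\|M\|^{-1}$ and $\|M'\|^{-1}$, so that
\[
\|M'WM\|\le4^{l+1}|v^{\mathrm T}Wu|+4\|W\| .
\]
By eq.~\eqref{align} with $\vartheta=4^{-l-1}$, the probability in eq.~\eqref{return} is at least $K^{-1}\sum_l4^{-l}\rho_l^2$.

For $l_0=\lceil\log_2(2/m_n)\rceil$ we have $\sum_{l<l_0}2^{-l}\rho_l\ge m_n/2$. Moreover $l_0\le Kn$, because $m_n\ge m_1^n$. The Cauchy--Schwarz inequality gives eq.~\eqref{return}.

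\textit{Step 2: the end sites.} Take $I=[1,n]$ and condition on the fields in $[2,n-1]$. By eq.~\eqref{dec2} with $s=1/2$ and Markov's inequality, there is $c_1\in(0,1]$ such that $|D_I|\ge c_1\|M_{[2,n-1]}\|$ with probability at least $3/4$. Choose $b_1$ such that $|V_1|,|V_n|\le b_1$ with probability at least $3/4$. Both events occur with conditional probability at least $1/2$. They imply the second condition in eq.~\eqref{transparent} with $c_0=c_1/(b_1+1)^2$.

\textit{Step 3: the interior.} By eq.~\eqref{return}, we can fix a large odd $\ell$ with $400\le\ee^{\delta\ell/2}$, and then $b_2\ge b_1$, such that
\[
\Pr\bigl(\|M_\ell\|\le400,\ |V_1|,\dots,|V_\ell|\le b_2\bigr)\ge\ee^{-(\kappa+\delta/2)\ell}.
\]
Fill $[2,n-1]$ with consecutive blocks of this kind, and require $|V_x|\le b_2$ on the fewer than $\ell$ remaining sites. Together with Step~2, this has probability at least $K^{-1}\ee^{-(\kappa+\delta/2)n}$. Every $I'\subset I$ consists of complete blocks and at most $2\ell$ other sites. Hence $\|M_{I'}\|\le(b_2+1)^{2\ell}\ee^{\delta n/2}$, which proves the lemma for large $n$.
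\end{proof}

\subsection{Bell pairs and the lower bound}\label{sec:lower}

We now shield the spins $0$ and $r$ by strong fields, join them through a transparent segment, and tune them into resonance. Resonant pairs of localized states go back to Mott~\cite{mott}. Weakly coupled or field-shielded end spins are familiar from engineered chains~\cite{campos,lorenzo}, and ref.~\cite{FH} suggested that one strong field could generate $C(2)$. The point here is that the whole arrangement can be made to cost no more, on the exponential scale, than the transparent segment.

\paragraph{The event.}
Fix $0<\varepsilon<1/10$ with $1-72\varepsilon^2\ge c$. Put $B=\max(8/c_0,8/\varepsilon)$ and $z=2/B$. We call a site \textit{strong} if $V_x\in[B,B+1]$. This has a probability $p_B>0$.

For $0<\delta<1/10$ and large $r$, put $L=\lceil\delta r\rceil$ and $L'=4L$. We impose two conditions:
\begin{itemize}
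\item[(a)] All sites in $[-L',-1]$, $[1,L]$, $[r-L,r-1]$ and $[r+1,r+L']$ are strong.
\item[(b)] The interval $I=[L+1,r-L-1]$ satisfies eq.~\eqref{transparent}.
\end{itemize}
A third condition, on $V_0$ and $V_r$, is added below.

\paragraph{Growth of the determinants.}
Put $u_x=D_{[1,x]}$, so that $u_x=V_xu_{x-1}-u_{x-2}$. If the site $x$ is strong, then
\begin{equation}\label{growth}
|u_{x-2}|\le\tfrac B2|u_{x-1}|\quad\Longrightarrow\quad|u_{x-1}|\le z|u_x| .
\end{equation}
The conclusion supplies the hypothesis at the next site. Since $u_{-1}=0$, it holds throughout $[1,L]$.

Let $y=r-L-1$ be the last site of $I$. We have $(u_y,u_{y-1})^{\mathrm T}=M_I(u_L,u_{L-1})^{\mathrm T}$ and $z\le c_0/4$. Condition (b) therefore gives
\[
|u_y|\ge\tfrac{c_0}2\|M_I\||u_L|,\qquad |u_{y-1}|\le2\|M_I\||u_L|\le\tfrac B2|u_y| .
\]
Hence the conclusion of eq.~\eqref{growth} also holds throughout $[r-L,r-1]$. For $0\le x\le y$, condition (b) and $\|M_I\|\ge1$ give
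\begin{equation}\label{inside}
|u_x|\le2\ee^{\delta r}|u_L|\le\frac4{c_0}\ee^{\delta r}z^L|u_{r-1}| .
\end{equation}
The effective coupling $\tau=1/u_{r-1}$ thus satisfies, for large $r$,
\begin{equation}\label{tau}
(B+2)^{-2L}\ee^{-\delta r}\le|\tau|\le1 ,
\end{equation}
where the lower bound comes from $|u_{r-1}|\le\|M_{r-1}\|$.

\paragraph{The trial vectors.}
Define
\[
\phi_r(x)=\begin{cases}\tau u_{x-1}&(1\le x\le r),\\ D_{[x+1,r+L']}/D_{[r+1,r+L']}&(r<x\le r+L'),\\ 0&(\text{otherwise}).\end{cases}
\]
Then $\phi_r(r)=1$, and the recursion for the determinants gives
\begin{equation}\label{residual}
A\phi_r+\tau e_0=(V_r-\zeta_r)e_r-\phi_r(r+L')\,e_{r+L'+1},
\end{equation}
where $\zeta_r=\phi_r(r-1)+\phi_r(r+1)$.

Applied from the right end, eq.~\eqref{growth} gives $|\phi_r(r+l)|\le z^l$. Together with eq.~\eqref{inside} and $z\le\varepsilon/4$, this shows for large $r$ that
\[
\|\phi_r-e_r\|^2\le2\sum_{l\ge1}z^{2l}+\frac{16r}{c_0^2}\,\ee^{2\delta r}z^{2L}\le\varepsilon^2 .
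\]
Since $B\ge80$, we have $\ee\,z^4(B+2)^2<1$. Equation~\eqref{tau} then gives $|\phi_r(r+L')|\le z^{4L}\le\varepsilon|\tau|/2$ for large $r$.

Conditions (a) and (b) are invariant under the reflection $x\mapsto r-x$. The mirror construction hence gives $\phi_0$ and $\zeta_0$, with the same $\tau$ and the same estimates. None of these objects depends on $V_0$ or $V_r$. Our last condition is
\begin{itemize}
\item[(c)] $|V_0-\zeta_0|\le\varepsilon|\tau|/2$ and $|V_r-\zeta_r|\le\varepsilon|\tau|/2$.
\end{itemize}
Under (a)--(c), eq.~\eqref{residual} implies eq.~\eqref{quasi}. By Lemma~\ref{lem:bell}, we have $C_{0r}\ge c$ and $2|P_{0r}|\ge c$, whatever the fields outside $[-L',r+L']$ are.

\paragraph{End of the proof of Theorem~\ref{thm:main}.}
The two windows in (c) lie in $[-1,1]$. The conditional probability of (c) is hence at least $(f_*\varepsilon\tau)^2$. For large $r$, Lemma~\ref{lem:transparent} and eq.~\eqref{tau} give
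\begin{equation}\label{lower}
\Pr\bigl(\text{(a), (b), (c)}\bigr)\ge p_B^{10L}\,\ee^{-(\kappa+\delta)r}\,(f_*\varepsilon)^2(B+2)^{-4L}\ee^{-2\delta r}\ge\ee^{-(\kappa+K\delta)r}.
\end{equation}
The constant $K$ does not depend on $\delta$, because $B$ does not. Taking $r\to\infty$ and then $\delta\to0$ proves the lower bounds.

For an arbitrary fixed $r\ge1$, we omit the transparent segment and make all sites of $[1,r-1]$ strong. We choose $L'$ so large that $z^{L'}\le\varepsilon(B+2)^{-r}/2$. The same vectors then satisfy eq.~\eqref{quasi} under (c), and the event has positive probability. \qed

\paragraph{Proof of Corollary~\ref{cor}.}
Let $0<\beta<1$. By eq.~\eqref{upperC},
\[
\Pr\bigl(r_N\ge(1+\beta)\xi\ln N\bigr)\le KN^{1-s(1+\beta)} .
\]
For $s$ close to one, this is summable along $N=2^l$. The Borel--Cantelli lemma and the monotonicity of $r_N$ give $\limsup r_N/\ln N\le(1+\beta)\xi$.

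Conversely, take $r=\lfloor(1-\beta)\xi\ln N\rfloor$. The event (a)--(c) depends only on the fields in $[-r,2r]$. For small $\delta$, its probability is at least $N^{-1+\beta/2}$ by eq.~\eqref{lower}. The interval $[1,N]$ contains $\lfloor N/(3r+1)\rfloor$ independent translates of it. The probability that none occurs is at most $\exp(-N^{\beta/3})$ for large $N$, which is summable. Hence $\liminf r_N/\ln N\ge(1-\beta)\xi$. \qed

\subsection{$XY$ spin chain in a weak random magnetic field}\label{sec:weak}

Finally, we evaluate $\kappa$ as $a\to0$ with $h$ and $p$ fixed. For $|h|<1$, we assume that $p$ is even. We also assume either that eq.~\eqref{assume} holds with $\alpha>2$, or that $p(x)\sim p_\infty|x|^{-1-\alpha}$ at infinity with $0<\alpha\le2$ and $p_\infty>0$. Put $\lambda=a/\sqrt{1-h^2}$ and
\begin{equation}\label{kappa0}
\kappa_0=\begin{cases}
\frac14\,\E(\omega^2)\,\lambda^2&(\alpha>2),\\[3pt]
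\frac12\,p_\infty\lambda^2\ln(1/\lambda)&(\alpha=2),\\[3pt]
p_\infty\dfrac{\Gamma(\frac{1+\alpha}2)^2}{\Gamma(1+\frac\alpha2)^2\sin\frac{\pi\alpha}2}\,\lambda^\alpha&(\alpha<2).
\end{cases}
\end{equation}
For the distributions \eqref{qgauss}, the three lines correspond to $q<5/3$, $q=5/3$ and $q>5/3$.

\begin{theorem}\label{thm:weak}
The following hold as $a\to0$.
\begin{itemize}
\item[(i)] For $|h|\ge1$, $\kappa\to\operatorname{arcosh}|h|$.
\item[(ii)] For $|h|<1$, the ratio $\kappa/\kappa_0$ stays between two positive constants. It tends to one if $\alpha\ge2$ and $h\ne0$, or if $\alpha<2$ and $\pi^{-1}\arccos h$ is irrational.
\end{itemize}
\end{theorem}

Weak-disorder formulas for the generalized Lyapunov exponent were derived for continuum models by Texier~\cite{texier}, including power-law tails, and by Comtet \textit{et al.}~\cite{CTT} for the Cauchy case. We give a proof for the lattice model at the order $-1$, which is the one selected by Theorem~\ref{thm:main}. For the Lorentzian distribution, eq.~\eqref{kappa0} reads $\kappa_0=4\lambda/\pi^2$, in agreement with the formula of ref.~\cite{CTT} at that order.

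\begin{proof}[Proof of (i)]
For each $n$ we have $\kappa\le-n^{-1}\ln m_n$, and $m_n\to\|t(2h)^n\|^{-1}$ as $a\to0$. Letting $n\to\infty$ gives $\limsup\kappa\le\operatorname{arcosh}|h|$. This settles $|h|=1$.

For $|h|>1$, fix $0<s<1$ and $0<\gamma<\operatorname{arcosh}|h|$. Call a site bad if $|V_x|<2\cosh\gamma$. On that range $f$ tends to zero uniformly by eq.~\eqref{assume}. Hence
\[
\nu:=\sup_{\zeta\in\mathbb R}\E\bigl[|V-\zeta|^{-s};\ \text{bad}\bigr]\to0 .
\]
An interval of $l$ sites without a bad one has $|D|\ge\ee^{\gamma l}$, by induction on the ratios of successive determinants.

If $y$ is the last bad site of $[1,n]$, we write $D_{[1,n]}=D_{[1,y-1]}D_{[y+1,n]}(V_y-\zeta)$ with $\zeta$ independent of $V_y$, and average over $V_y$. Repeating this and summing over the set of bad sites, we find
\[
m_n\le\E\|M_n\|^{-s}\le\E|D_{[1,n]}|^{-s}\le(\ee^{-s\gamma}+\nu)^n .
\]
Thus $\liminf\kappa\ge s\gamma$, and (i) follows.
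\end{proof}

\begin{proof}[Proof of (ii)]
\textit{Step 1: a positive operator.} Put $h=\cos k$ with $0<k<\pi$, and $w=2\lambda\omega$. The usual Pr\"ufer transformation~\cite{PF} reads
\[
Q\,t(V)\,Q^{-1}=\begin{pmatrix}1&w\\0&1\end{pmatrix}\begin{pmatrix}\cos k&-\sin k\\ \sin k&\cos k\end{pmatrix},\qquad Q=\begin{pmatrix}1&-\cos k\\0&\sin k\end{pmatrix}.
\]
Let $x=\cot\theta$ and $\varphi(x)=(1+x^2)^{-1/2}$ as before. The shear maps $\mathbf n_\theta$ to $J^{-1}\mathbf n_{\theta'}$, where $\cot\theta'=x+w$ and $J=J(x,w)=\varphi(x+w)/\varphi(x)$. For $\pi$-periodic functions, define
\[
(S\psi)(\theta)=\E[J\psi(\theta')],\qquad (T\psi)(\theta)=(S\psi)(\theta+k).
\]
Then $(T^n1)(\theta)=\E|QM_nQ^{-1}\mathbf n_\theta|^{-1}$. Since $T$ preserves positivity, eq.~\eqref{Xi} gives for any continuous $\psi>0$
\begin{equation}\label{CW}
\inf_\theta\frac{T\psi}{\psi}\le\ee^{-\kappa}\le\sup_\theta\frac{T\psi}{\psi}.
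\end{equation}

\textit{Step 2: expansion of $S1$.} We show that, uniformly in $\theta$,
\begin{equation}\label{S1}
S1=1+\mu F+o(\mu),
\end{equation}
where $\mu\to0$, the function $F$ is continuous and $\pi$-periodic, and its mean $\bar F$ satisfies $-\mu\bar F\sim\kappa_0$.

As $p$ is even, $S1-1=\E\,Z(x,w)$ with $Z=\frac12[J(x,w)+J(x,-w)]-1$. The density of $w$ is at most $K\lambda^\alpha|w|^{-1-\alpha}$. For $|w|\le1$, Taylor's formula gives, uniformly in $x$,
\begin{equation}\label{taylor}
Z=\frac{\varphi''(x)}{2\varphi(x)}w^2+O(w^4),\qquad |Z|\le\frac{Kw^2}{1+x^2}.
\end{equation}
The integral $\int_{|w|>1}|Z||w|^{-1-\alpha}dw$ is bounded in $x$ and tends to zero as $|x|\to\infty$. Indeed, $J\le3$ unless $|x|>2$ and $|x+w|<|x|/2$. That range contributes $O(|x|^{-\alpha}\ln|x|)$. On the rest we use dominated convergence, since $J\to1$ for fixed $w$.

For $\alpha\ge2$, put $\mu=\E[w^2;|w|\le1]$. This is asymptotic to $4\lambda^2\E(\omega^2)$ for $\alpha>2$ and to $8p_\infty\lambda^2\ln(1/\lambda)$ for $\alpha=2$. Both $\lambda^\alpha$ and $\E[w^4;|w|\le1]$ are $o(\mu)$. Equation~\eqref{S1} hence holds with
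\begin{equation}\label{F2}
F=\frac{\varphi''}{2\varphi}=\sin^2\theta-\frac32\sin^4\theta,\qquad\bar F=-\frac1{16}.
\end{equation}

For $\alpha<2$, put $\mu=p_\infty(2\lambda)^\alpha$ and $F=\int Z|w|^{-1-\alpha}dw$. By the above bounds, $F$ is continuous in $x$ and vanishes at $x=\pm\infty$. The ratio of the density of $w$ to $\mu|w|^{-1-\alpha}$ is bounded, and tends to one uniformly on $|w|\ge\delta$ for each $\delta>0$. The range $|w|<\delta$ contributes $O(\mu\delta^{2-\alpha})$ by eq.~\eqref{taylor}. This proves eq.~\eqref{S1}.

To compute $\bar F=\pi^{-1}\int F\varphi^2dx$ in this case, we note that the Fourier transform of $\varphi$ is $2\mathsf K_0(|y|)$, where $\mathsf K_0$ is the modified Bessel function. Plancherel's theorem and two standard integrals~\cite{GR} give
\begin{align*}
-\bar F&=\frac2{\pi^2}\int_{-\infty}^\infty dy\,\mathsf K_0(|y|)^2\int_{-\infty}^\infty\frac{1-\cos yw}{|w|^{1+\alpha}}\,dw\\
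&=\frac4{\pi^2}\cdot\frac{2^{\alpha-2}\Gamma(\frac{1+\alpha}2)^4}{\Gamma(1+\alpha)}\cdot\frac{\pi}{\Gamma(1+\alpha)\sin\frac{\pi\alpha}2}.
\end{align*}
The duplication formula for $\Gamma$ turns this into $-\mu\bar F=\kappa_0$.

\textit{Step 3: the order of $\kappa$.} Equation~\eqref{CW} with $\psi=1$ gives $\kappa\le K\mu$. For the converse we use Lemma~\ref{lem:pos}. The characteristic function $\hat p$ of $\omega$ obeys $1-\hat p(y)\ge\frac13y^2\,\E[\omega^2;|y\omega|\le1]$. For small $y$, the right-hand side is of order $y^2$, $y^2\ln(1/|y|)$ or $|y|^\alpha$ in the three cases. Outside any neighborhood of zero, $|\hat p|$ is bounded away from one. Since $|\E\,\ee^{\mathrm iyV}|=|\hat p(2ay)|$, we obtain $\Delta\ge\mu/K$ and hence $\kappa\ge\mu/K$.

\textit{Step 4: the coefficient.} We first note that $Sg\to g$ uniformly for every continuous periodic $g$. Indeed, for $|w|\le\delta$, both $J-1$ and $\theta'-\theta$ are $O(\delta)$. Since $S1\to1$ and $\Pr(|w|>\delta)\to0$, the remaining weight $\E[J;|w|>\delta]$ is at most $O(\delta)+o(1)$.

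Under the stated conditions on $h$, for every $\delta>0$ there is a real $\pi$-periodic trigonometric polynomial $g$ with
\[
|F(\theta+k)+g(\theta+k)-g(\theta)-\bar F|\le\delta .
\]
If $k/\pi$ is irrational, we approximate $F$ uniformly by a trigonometric polynomial and solve for each non-constant harmonic. If $\alpha\ge2$, the only such harmonics in eq.~\eqref{F2} are $\ee^{\pm2\mathrm i\theta}$ and $\ee^{\pm4\mathrm i\theta}$, so that $k\ne\pi/2$ is enough.

For $\psi=1+\mu g$ we then have $|T\psi/\psi-1-\mu\bar F|\le\mu\delta+o(\mu)$ uniformly. Equation~\eqref{CW} gives $\kappa/\mu\to-\bar F$, that is, $\kappa/\kappa_0\to1$.
\end{proof}

\section{Summary and discussions}\label{sec:summary}

We have determined the decay of the pairwise entanglement in the ground state of the random-field $XY$ chain. (i) The random field generates the concurrence at all distances and in all uniform fields. (ii) The entanglement length equals the average correlation length and is given exactly by eq.~\eqref{kappa}. (iii) Almost perfect Bell pairs occur with the same exponential rate, and reach the length $\xi\ln N$ among $N$ spins. (iv) For $|h|<1$ and small $a$, the length $\xi$ is of order $a^{-2}$ for $q<5/3$, of order $a^{-2}/\ln(1/a)$ for $q=5/3$, and of order $a^{-(3-q)/(q-1)}$ for $q>5/3$.

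The proof of (i) provides a definite mechanism for the generation observed in ref.~\cite{FH}, one that operates both for $h>1$ and for $h<1/2$. It also shows that the onset of $C(2)$ near $a=0.5$, reported there for $h=0$ and finite variance, is not a true threshold. The contrast with thermal fluctuations is sharp. In the polarized region of the pure chain, the highest temperature at which a pair is entangled falls as $r^{-2}$~\cite{canosa}, so that the range is finite at any fixed temperature.

Theorem~\ref{thm:main} concerns $r\to\infty$ at fixed $a$. It does not determine the factor $\ee^{o(r)}$, which can be very small for a weak random field. This is how the divergence of $\xi$ is compatible with the finite range at $a=0$. Some condition on the support of $p$ is also necessary: if $|a\omega_j|\le b$ and $h>1+b$, the ground state is fully polarized.

We have not explained the shift of the maximum of $C(2)$ found in ref.~\cite{FH}; the threshold at $q=5/3$ proved here is a property of $\xi$. The subexponential factor, the coefficient in Theorem~\ref{thm:weak} at the excluded values of $h$, and the rate at which $\xi$ diverges at $|h|=1$ are also left for further study.

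\end{document}
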